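\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Simultaneous approximation on the cubic Veronese curve:
an elementary proof of the dimension formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Badziahin and Shulga
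that, for every $\lambda\ge1/3$, the simultaneously $\lambda$-well
approximable points of the Veronese curve $\VVV_3\subset\RR^3$ form a set of
Hausdorff dimension
$$
\max\left\{\frac{2-2\lambda}{1+\lambda},\frac{2}{3(1+\lambda)}\right\}.
$$
Writing a binary cubic as a sum of two cubes reduces the central estimate to
counting lattice points in convex sets. The same estimate then serves in both
the upper and the lower bound, so quantitative non-divergence is not needed.
\end{abstract}

{\footnotesize\noindent{\em Keywords}: Veronese curve, simultaneous
approximation, Hausdorff dimension, binary cubic forms, mass transference

\noindent 2020 Mathematics Subject Classification: 11J13, 11J83, 11K55, 11E76\par}

\section{Introduction}

A point $\vx\in\RR^n$ is simultaneously $\lambda$-well approximable if the
supremum distance from $q\vx$ to $\ZZ^n$ is less than $q^{-\lambda}$ for
infinitely many positive integers $q$. When $\lambda>1/n$, such points form a
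null subset of any nondegenerate manifold, by a theorem of Kleinbock and
Margulis~\cite{KM}. One then asks for the Hausdorff dimension of this subset.
We consider the curve $\VVV_3=\{(x,x^2,x^3):x\in\RR\}$. For
$\vp=(p_0,p_1,p_2,p_3)\in\ZZ^4$ put
$$
e_\vp(x):=\max_{1\le i\le3}|p_0x^i-p_i|,
$$
and let
$$
S_3(\lambda):=\{x\in\RR: e_\vp(x)<p_0^{-\lambda}
\text{ for infinitely many }\vp\in\ZZ_{>0}\times\ZZ^3\}.
$$
The parametrisation of $\VVV_3$ is locally bi-Lipschitz, so the dimension in
question is $\dim S_3(\lambda)$.

This dimension was found in stages. The lower bound
$(2-2\lambda)/(1+\lambda)$ for $1/3\le\lambda<3/5$ is a case of Beresnevich's
theorem on analytic curves~\cite{Ber}, which rests on quantitative
non-divergence. Badziahin showed that this value is exact, first for
$\lambda\le1/2$~\cite{Bad1} and then for $\lambda\le3/5$~\cite{Bad2}. For
$\lambda\ge7/9$ the dimension was computed by Badziahin and Bugeaud~\cite{BB}.
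Badziahin and Shulga~\cite{BS} settled the remaining range and so obtained the
following result.

\begin{theorem}\label{th1}
If $\lambda\ge\frac13$, then
$$
\dim S_3(\lambda)=\max\left\{\frac{2-2\lambda}{1+\lambda},
\frac{2}{3(1+\lambda)}\right\}.
$$
\end{theorem}

We prove Theorem~\ref{th1} for all $\lambda\ge1/3$ without using any of these
works. The only tools assumed are the theorems of Dirichlet and Minkowski, the
reduction of positive definite binary quadratic forms, Vitali's covering
theorem, and the Borel--Cantelli and Hausdorff--Cantelli lemmas.

As in~\cite{BS}, we attach to $\vp$ a binary cubic and its Hessian,
\begin{align*}
F_\vp&:=p_0X^3+3p_1X^2Y+3p_2XY^2+p_3Y^3,\\
H_\vp&:=(p_0p_2-p_1^2)X^2+(p_0p_3-p_1p_2)XY+(p_1p_3-p_2^2)Y^2,
\end{align*}
and we write $D_\vp$ for the discriminant of $H_\vp$. We put
$\|\vp\|=\|F_\vp\|:=\max|p_i|$. For a linear or quadratic form, $\|\cdot\|$ is
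the largest modulus of a coefficient.

\begin{definition}
A nonzero $\vp\in\ZZ^4$ is \textbf{generic} if $D_\vp\ne0$, and
\textbf{special} if $D_\vp=0$.
\end{definition}

The main estimate is the following variant of~\cite[Proposition~2]{BS}. It
puts no condition on $p_0$ or on $p_1/p_0$, which matters for the lower bound.

\begin{theorem}\label{th2}
For $Q\ge1$ and $M>0$, there are $O(M^2)$ generic points with
$Q\le\|\vp\|<2Q$ and $\|H_\vp\|\le M$. The implied constant is absolute.
\end{theorem}

We owe to~\cite{BS} the division into generic and special points, the plan of
counting cubics class by class (see also~\cite{Bad1,Bad2}), the treatment of
special points through rational approximations to $x$, and the points on
tangent lines used in Section~\ref{sec:special}. The simplifications are as
follows.

\begin{itemize}
\item In~\cite{BS}, the forms in one class are counted by covering non-convex
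regions with sectors, separately for two model cubics, and imprimitive points
are restored afterwards. We write $F=L_1^3+L_2^3$ and observe that every
relevant basis of $\ZZ^2$ lies in one of three convex sets
(Lemma~\ref{lem:oneclass}). The same decomposition bounds the number of classes
in a few lines (Lemma~\ref{lem:classes}), which replaces the appeal to theorems
of Davenport and Hooley.

\item For $\lambda<3/5$, the theorem is quoted in~\cite{BS} from earlier work.
We deduce the lower bound in this range from Minkowski's theorem and
Theorem~\ref{th2}, the latter taking the place of quantitative non-divergence
(Section~\ref{sec:mink}).

\item The Cantor set of~\cite{BS} is replaced by an estimate near a single
rational number, together with a known mass transference lemma, of which we
include a short proof. For the upper bound we do not parametrise the special
points, but use only that their Hessians are multiples of squares.
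\end{itemize}

Section~\ref{sec:cubics} collects the algebra and Section~\ref{sec:count}
proves Theorem~\ref{th2}. The upper bound in Theorem~\ref{th1} is proved in
Section~\ref{sec:upper}, and the lower bound in Sections~\ref{sec:special}
and~\ref{sec:mink}. Throughout, $|E|$ is the Lebesgue measure of a set
$E\subset\RR$, and a dyadic number is one of $1,2,4,\dots$.

\section{Binary cubics and their Hessians}\label{sec:cubics}

\subsection{Changes of variables}

For $F=F_\vp$, with complex coefficients allowed, we also write $H_F$ and
$D_F$ for $H_\vp$ and $D_\vp$. Since $36H_F=F_{XX}F_{YY}-F_{XY}^2$, the chain
rule gives
\begin{equation}\label{eq:cov}
H_{F\circ g}=(\det g)^2\,H_F\circ g,\qquad D_{F\circ g}=(\det g)^6D_F
\qquad(g\in\GL_2(\CC)).
\end{equation}
The group $\GL_2(\ZZ)$ acts on the forms $F_\vp$ with $\vp\in\ZZ^4$ and
preserves $D$. We call its orbits \emph{classes}.

For $x\in\RR$, the cubic $F_\vp(X-xY,Y)$ corresponds to the vector with entries
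\begin{gather*}
y_0=p_0,\qquad y_1=p_1-p_0x,\qquad y_2=p_2-2p_1x+p_0x^2,\\
y_3=p_3-3p_2x+3p_1x^2-p_0x^3.
\end{gather*}
As functions of $x$ these satisfy $y_i'=-iy_{i-1}$. By~\eqref{eq:cov},
\begin{equation}\label{eq:shift}
H_\vp(X-xY,Y)=(y_0y_2-y_1^2)X^2+(y_0y_3-y_1y_2)XY+(y_1y_3-y_2^2)Y^2.
\end{equation}
If $z_i=p_i-p_0x^i$, then $y_1=z_1$, $y_2=z_2-2xz_1$ and
$y_3=z_3-3xz_2+3x^2z_1$. Hence, uniformly for $x$ in a bounded interval,
\begin{equation}\label{eq:compare}
e_\vp(x)\asymp\max_{1\le i\le3}|y_i|,\qquad
\|\vp\|\asymp\max_{0\le i\le3}|y_i|,\qquad
\|H_\vp\|\asymp\|H_\vp(X-xY,Y)\|.
\end{equation}

\subsection{Normal forms for generic and special $\vp$}

The first lemma is the classical canonical form of Sylvester.

\begin{lemma}\label{lem:cubes}
A real cubic $F$ with $D_F\ne0$ equals $L_1^3+L_2^3$, where the linear forms
$L_1,L_2$ are both real or are complex conjugates. If $\Delta$ is their
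determinant, then $H_F=\Delta^2L_1L_2$ and $D_F=\Delta^6$.
\end{lemma}

\begin{proof}
The form $H_F$ is a nonzero multiple of $UV$, where $U,V$ are independent
linear forms, real or conjugate. Write $F=aU^3+3bU^2V+3cUV^2+dV^3$.
By~\eqref{eq:cov} we have $ac=b^2$, $bd=c^2$ and $ad\ne bc$. The two equations
give $b(ad-bc)=c(ad-bc)=0$, so $b=c=0$. As $F$ is real, $a$ and $d$ are real or
conjugate together with $U$ and $V$, and we absorb suitable cube roots of them
into $U$ and $V$. The last assertion is~\eqref{eq:cov} for the cubic $X^3+Y^3$,
whose Hessian is $XY$.
\end{proof}

\begin{lemma}\label{lem:special}
For each special $\vp$ there are coprime integers $u$ and $v\ge0$ such that,
for every $x\in\RR$ and with $\theta=|vx-u|$, one of the following holds:
\begin{itemize}
\item[\rm(a)] $v^2\le|y_0y_2-y_1^2|$ and $\theta^2\le|y_1y_3-y_2^2|$;
\item[\rm(b)] $v^3\le|y_0|$, $v^2\theta\le|y_1|$, $v\theta^2\le|y_2|$ and
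$\theta^3\le|y_3|$.
\end{itemize}
\end{lemma}

\begin{proof}
If $H_\vp\ne0$, then $D_\vp=0$ gives $H_\vp=h(vX+uY)^2$ with $u,v$ coprime. If
$H_\vp=0$, then $(p_0,p_1,p_2)$ and $(p_1,p_2,p_3)$ are linearly dependent, so
$vp_{i+1}=up_i$ for some coprime $u,v$, and $F_\vp=h(vX+uY)^3$. In both cases
we may take $v\ge0$, and $h$ is a nonzero integer by Gauss's lemma. Now replace
$X$ by $X-xY$ and compare coefficients.
\end{proof}

\section{Counting generic points}\label{sec:count}

All implied constants in this section are absolute.

\subsection{The number of classes}

The next bound is due to Davenport~\cite{Dav} for irreducible forms; the
reducible case is attributed in~\cite{BS} to Hooley. The proof below treats
both at once by finding many representatives of each class in one box. This
device is a crude form of Bhargava's averaging method, for which
see~\cite{BST}.

\begin{lemma}\label{lem:classes}
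For $N\ge1$ there are $O(N^4)$ classes with $0<|D|\le N^4$.
\end{lemma}

\begin{proof}
Choose $F=L_1^3+L_2^3$ in such a class. In both cases of
Lemma~\ref{lem:cubes}, $q=(|L_1|^2+|L_2|^2)/|\Delta|$ is a positive definite
quadratic form of determinant $1$ on $\RR^2$. A reduced basis $\va,\vb$ of
$\ZZ^2$ satisfies $q(\va)\le q(\vb)$ and $1\le q(\va)q(\vb)\le4/3$. So there is
a dyadic $\rho$ with $q(\va)\asymp\rho^{-2}$ and $q(\vb)\asymp\rho^2$, which we
assign to the class.

For integers $0\le n<\rho^2$ we have $q(\vb+n\va)\ll\rho^2$. Since
$|\Delta|^{3/2}=|D|^{1/4}\le N$, the coefficients of
$F_n(X,Y):=F(X\va+Y(\vb+n\va))$ satisfy
\begin{equation}\label{eq:box}
|p_i|=\Big|\sum_{j=1}^2L_j(\va)^{3-i}L_j(\vb+n\va)^i\Big|\ll N\rho^{2i-3}
\qquad(0\le i\le3).
\end{equation}
As $D\ne0$, we have $(p_0,p_1)\ne(0,0)$. This shows first that $\rho\ll N$. It
also shows that the $F_n$ are distinct, because passing from $F_0$ to $F_n$
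changes $(p_1,p_2)$ into $(p_1+np_0,\,p_2+2np_1+n^2p_0)$.

Thus each class with a given $\rho$ has at least $\rho^2$ members in the
box~\eqref{eq:box}. As $\rho\ll N$, the number of integer points in this box is
$$
\ll(1+N\rho^{-3})\cdot N\rho^{-1}\cdot N\rho\cdot N\rho^3=N^4+N^3\rho^3.
$$
So there are $O(N^4\rho^{-2}+N^3\rho)$ such classes. Summing over dyadic
$\rho\ll N$ gives $O(N^4)$.
\end{proof}

\subsection{The number of forms in a class}

\begin{lemma}\label{lem:bases}
The unit ball $K$ of any norm on $\RR^2$ contains $O(\area K)$ bases of
$\ZZ^2$.
\end{lemma}

\begin{proof}
Suppose that $K$ contains a basis, and let $\Pi$ be the half-open
parallelogram it spans. The translates of $\Pi$ by the points of $K\cap\ZZ^2$
are disjoint and lie in $3K$. So there are at most $9\area K$ choices for the
longer vector $\va$ of a basis in $K$. Vectors $\vb$ with a given value
$\det(\va,\vb)=\pm1$ differ by integer multiples of $\va$, so at most three of
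them, for each sign, have norm not exceeding that of $\va$.
\end{proof}

\begin{lemma}\label{lem:oneclass}
A class with $D\ne0$ contains $O(M|D|^{-1/2})$ forms $G$ with
$Q\le\|G\|<2Q$ and $\|H_G\|\le M$.
\end{lemma}

\begin{proof}
Fix $F=L_1^3+L_2^3$ in the class, and let $G=F\circ g$ be such a form, with
$g\in\GL_2(\ZZ)$. Put $\ell_j=\|L_j\circ g\|$. The columns of $g$ form a basis
of $\ZZ^2$ lying in $K(\ell_1,\ell_2)$, where
$$
K(R_1,R_2):=\{\va\in\RR^2:|L_1(\va)|\le R_1,\ |L_2(\va)|\le R_2\}.
$$
In the real case this set is a parallelogram of area $4R_1R_2/|\Delta|$. In the
conjugate case it is an ellipse of area $2\pi\min\{R_1,R_2\}^2/|\Delta|$.

By compactness, $\|UV\|\asymp\|U\|\|V\|$ for complex linear forms $U,V$. Since
$H_G=\Delta^2(L_1\circ g)(L_2\circ g)$, it follows that
$$
\ell_1\ell_2\ll T:=M|\Delta|^{-2}.
$$
If neither of $\ell_1,\ell_2$ exceeds twice the other, both are $O(T^{1/2})$.
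Otherwise one of the two cubes in $G$ dominates, because
$\|(L_j\circ g)^3\|=\ell_j^3$, and so $\max\ell_j\asymp Q^{1/3}$. Hence the
columns of $g$ lie in one of the three sets
$$
K(CR,CT/R),\qquad R\in\{T^{1/2},\,Q^{1/3},\,TQ^{-1/3}\},
$$
where $C$ is an absolute constant. Each has area
$\ll T/|\Delta|=M|D|^{-1/2}$, and Lemma~\ref{lem:bases} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}

The points to be counted satisfy $1\le|D_\vp|\le5M^2$. By
Lemmas~\ref{lem:classes} and~\ref{lem:oneclass}, the number of them with
$W\le|D_\vp|<2W$ is $\ll W\cdot MW^{-1/2}$. The sum over dyadic $W\le5M^2$ is
$O(M^2)$.\qed

\medskip
In particular we recover, in dyadic form, the sharp bound
of~\cite[Theorem~2]{BS}.

\begin{corollary}\label{cor:near}
Let $I$ be a bounded interval, $Q\ge1$ and $0<\delta\le1$. There are
$O_I(Q^2\delta^2)$ generic points such that $Q\le p_0<2Q$ and
$e_\vp(x)\le\delta$ for some $x\in I$.
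\end{corollary}

\begin{proof}
By~\eqref{eq:shift} and~\eqref{eq:compare}, these points have
$\|\vp\|\asymp_IQ$ and $\|H_\vp\|\ll_IQ\delta$.
\end{proof}

\section{The upper bound for the Hausdorff dimension}\label{sec:upper}

Fix a bounded interval $I$ and a number $0<\sigma<\min\{\lambda,1\}$. Let
$x\in S_3(\lambda)\cap I$ be irrational. Infinitely many solutions of
$e_\vp(x)<p_0^{-\lambda}$ are of the same kind: generic, of type~(a), or of
type~(b) in Lemma~\ref{lem:special}. Along these solutions $p_0\to\infty$, and
$|y_1|,|y_2|,|y_3|\ll p_0^{-\lambda}\le p_0^{-\sigma}$.

In the generic case, Corollary~\ref{cor:near} shows that for infinitely many
dyadic $Q$ the point $x$ lies in one of $O(Q^{2-2\sigma})$ fixed intervals of
length $2Q^{-1-\sigma}$. By the Hausdorff--Cantelli lemma, such $x$ form a set
of dimension at most $(2-2\sigma)/(1+\sigma)$.

In the other two cases $\theta=|vx-u|\to0$, and so $v\to\infty$ because $x$ is
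irrational. Type~(a) gives $v^2\ll p_0^{1-\sigma}$ and
$\theta\ll p_0^{-\sigma}$. Type~(b) gives $v^3\le p_0$ and
$v^2\theta\ll p_0^{-\lambda}$. Hence $|x-u/v|\ll v^{-\tau}$ for infinitely many
$u/v$, where
$$
\tau=\frac{1+\sigma}{1-\sigma}\qquad\text{or}\qquad\tau=3(1+\lambda)
$$
respectively. There are $O(v)$ relevant fractions with denominator $v$, so the
Hausdorff--Cantelli lemma bounds the dimension of the set of such $x$ by
$2/\tau$. Altogether,
$$
\dim S_3(\lambda)\le\max\left\{\frac{2-2\sigma}{1+\sigma},
\frac2{3(1+\lambda)}\right\}.
$$
Letting $\sigma\to\min\{\lambda,1\}$ proves the upper bound in
Theorem~\ref{th1}.

\section{Special points: the lower bound for $\lambda\ge3/5$}
\label{sec:special}

Let $S^*(\lambda)$ be the set of $x$ for which, with some constant $C$, the
inequality $e_\vp(x)\le Cp_0^{-\lambda}$ has integer solutions with arbitrarily
large $p_0$. Then $S^*(\lambda')\subset S_3(\lambda)$ whenever
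$\lambda'>\lambda$. The formula in Theorem~\ref{th1} is continuous in
$\lambda$, so it suffices to prove the lower bound for $S^*(\lambda)$ with
$\lambda>1/3$.

\subsection{Mass transference}

We use the mass transference principle of Beresnevich and Velani~\cite{BV} in
essentially the form given by Koivusalo and Rams~\cite[Theorem~3.2]{KR}; see
also~\cite{EB,He}. As in~\cite{KR}, the proof repeatedly redistributes an
absolutely continuous measure.

\begin{lemma}\label{lem:mtp}
Let $B_n$ be closed intervals with $|B_n|\to0$ such that almost every point of
$[0,1]$ lies in infinitely many of them. Let $E_n\subset B_n$ be a nonempty
finite union of closed intervals of positive length, and let $\mu_n$ be
normalised Lebesgue measure on $E_n$. Suppose that, for some $0<s\le1$ and
$C>0$,
\begin{equation}\label{eq:frost}
|B_n|\,\mu_n(J)\le C|J|^s\qquad\text{for all $n$ and all intervals $J$}.
\end{equation}
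Then $\dim\limsup E_n\ge s$. Condition~\eqref{eq:frost} holds, in particular,
if the $E_n$ are intervals with $|E_n|^s\gg|B_n|$.
\end{lemma}

\begin{proof}
The last claim follows from
$\mu_n(J)\le\min\{1,|J|/|E_n|\}\le(|J|/|E_n|)^s$.

Fix $0<t<s$. We construct finite unions of closed intervals
$K_0\supset K_1\supset\cdots$, with $K_k\subset\bigcup_{n\ge k}E_n$ for
$k\ge1$, and measures $\nu_k$ of bounded density on $K_k$ such that
\begin{equation}\label{eq:induct}
\nu_k(K_k)>\tfrac12,\qquad \sup_J\nu_k(J)|J|^{-t}<2.
\end{equation}
Start with Lebesgue measure on $K_0=[0,1]$. Suppose that $\nu_{k-1}$ has density
at most $A$, and let $\eps>0$. By Vitali's theorem there are finitely many
disjoint $B_n\subset K_{k-1}$, with $n\ge k$ and $|B_n|\le\eps$, whose total
$\nu_{k-1}$-measure exceeds $\frac12$. With $n$ running over their indices, put
$$
K_k=\bigcup E_n,\qquad \nu_k=\sum\nu_{k-1}(B_n)\,\mu_n.
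$$
At most two of these $B_n$ meet a given interval $J$ without lying in it, so
$$
\nu_k(J)-\nu_{k-1}(J)\le2A\min\{\eps,C|J|^s\}\le2A\eps^{1-t/s}C^{t/s}|J|^t.
$$
Thus~\eqref{eq:induct} holds once $\eps$ is small enough.

By compactness, open intervals $J_i$ that cover $\bigcap K_k$ also cover some
$K_k$, and then $\sum|J_i|^t\ge\frac14$ by~\eqref{eq:induct}. So the subset
$\bigcap K_k$ of $\limsup E_n$ has dimension at least $t$.
\end{proof}

\subsection{Points on the curve and on its tangents}

\begin{proposition}\label{prop:special}
We have $\dim S^*(\lambda)\ge\frac2{3(1+\lambda)}$ for all $\lambda>0$, and
$\dim S^*(\lambda)\ge\frac{2-2\lambda}{1+\lambda}$ for $\frac35\le\lambda<1$.
\end{proposition}

\begin{proof}
For each reduced fraction $u/v\in[0,1]$ let $B=[u/v-v^{-2},u/v+v^{-2}]$. By
Dirichlet's theorem these intervals are admissible in Lemma~\ref{lem:mtp}. It
remains to choose the sets $E\subset B$. Write $\gamma(x)=(1,x,x^2,x^3)$.

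For the first bound, which is well known (see~\cite{BB}), take
$E=[u/v,u/v+v^{-3-3\lambda}]$ and $\vp=v^3\gamma(u/v)$. Then
$e_\vp\ll p_0^{-\lambda}$ on $E$, and $|E|^s=v^{-2}$ for
$s=\frac2{3(1+\lambda)}$. So Lemma~\ref{lem:mtp} applies.

For the second bound, put $s=\frac{2-2\lambda}{1+\lambda}\in(0,\frac12]$ and
define $w$ by $w^s=v^2$. Consider the integers $r$ with
$$
w\le vr\le2w,\qquad ur\equiv-3\pmod v.
$$
There are at least $\lfloor w/v^2\rfloor\gg w^{1-s}$ of them. Each gives an
integer point
$$
\vp=v^2r\,\gamma(u/v)+v\,\gamma'(u/v)
=\Big(v^2r,\ v(ur+1),\ u(ur+2),\ \frac{u^2(ur+3)}v\Big)
$$
with $p_0\asymp vw=w^{2/(1+\lambda)}$. Put
$$
x_r=\frac uv+\frac1{vr},\qquad
E=\bigcup_r\Big[x_r-\frac1{8w^2},\,x_r\Big]
\subset\Big[\frac uv,\frac uv+\frac1w\Big]\subset B.
$$
For $x$ in the interval indexed by $r$, Taylor's formula at $u/v$ gives
$$
p_0\gamma(x)-\vp=p_0(x-x_r)\gamma'(u/v)+O(p_0w^{-2}).
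$$
Hence $e_\vp(x)\ll p_0w^{-2}\asymp p_0^{-\lambda}$, and the limsup of the sets
$E$ lies in $S^*(\lambda)$.

Consecutive points $x_r$ are at distance $1/(r(r+v))\ge w^{s-2}/4$. So the
intervals forming $E$ are disjoint, and an interval $J$ meets
$O(1+w^{2-s}|J|)$ of them. The normalised measure $\mu$ on $E$ therefore
satisfies
$$
\mu(J)\ll\frac{(1+w^{2-s}|J|)\min\{1,w^2|J|\}}{w^{1-s}}
\le w^{s-1}(w^2|J|)^s+w|J|\le(w|J|)^s+w|J|,
$$
where the last step uses $s\le\frac12$. Since also $\mu(J)\le1$, we get
$\mu(J)\ll(w|J|)^s=v^2|J|^s$. This is~\eqref{eq:frost}, and
Lemma~\ref{lem:mtp} completes the proof.
\end{proof}

\section{Minkowski's theorem: the lower bound for $\lambda<3/5$}
\label{sec:mink}

Minkowski's theorem was combined with mass transference by Beresnevich, Lee,
Vaughan and Velani~\cite{BLVV}, whose result covers $\lambda<1/2$. To go
further we discard, as in~\cite{Ber}, those $x$ for which the denominator
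produced may be too small. Theorem~\ref{th2} shows that there are few of them.

Fix $\frac13<\lambda<\frac35$ and $0<\eps<\min\{1,3-5\lambda\}$. For large
dyadic $Q$ put
$$
\delta=Q^{-\lambda},\qquad\eta=Q^{2\lambda-1},\qquad P=Q^{1-\eps}.
$$
Then
\begin{equation}\label{eq:param}
\delta\le\eta\le P,\qquad\eta^2\le P\delta,\qquad P\eta\delta^2=Q^{-\eps}.
\end{equation}
The map $\vp\mapsto(y_0,y_1,y_2,y_3)$ has determinant $1$, and
$Q\eta\delta^2=1$. By Minkowski's theorem, for every $x$ the system
\begin{equation}\label{eq:mink}
|p_0|\le Q,\qquad|y_1(x)|\le\eta,\qquad|y_2(x)|\le\delta,\qquad
|y_3(x)|\le\delta
\end{equation}
has a nonzero integer solution $\vp$. Let $Z_Q$ be the set of $x\in[0,1]$ for
which it has a nonzero solution with $|p_0|\le P$.

\begin{lemma}\label{lem:except}
For large $Q$ we have $|Z_Q|\ll Q^{-\eps/6}\log Q$.
\end{lemma}

\begin{proof}
\emph{Special solutions.} Apply Lemma~\ref{lem:special} and~\eqref{eq:param}.
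In case~(a) we have $v^2\le2P\delta$ and $\theta^2\le2\eta\delta$, so
$(v\theta)^2\le4Q^{-\eps}$. In case~(b), the product of the four inequalities
gives $(v\theta)^6\le Q^{-\eps}$. In both cases $v\le Q$ and $\theta<1$ for
large $Q$, and the latter forces $v\ge1$ and $0\le u\le v$. Thus
$|x-u/v|\le2Q^{-\eps/6}v^{-2}$. Summing over $u$ and $v$, we see that these $x$
form a set of measure $O(Q^{-\eps/6}\log Q)$.

\emph{Generic solutions.} Fix a generic $\vp$ with $|p_0|\le P$, and suppose
that the set $A_\vp$ of $x\in[0,1]$ satisfying~\eqref{eq:mink} is nonempty. Put
$h=\|H_\vp\|\ge1$. For $x\in A_\vp$, \eqref{eq:shift} and~\eqref{eq:compare}
give $\|\vp\|\ll Q$ and $h\ll|p_0|\delta+\eta|y_1(x)|+\delta^2$. The last term
can be dropped when $Q$ is large. So, for an absolute constant $c>0$,
\begin{equation}\label{eq:h}
ch\le\max\{|p_0|\delta,\ \eta|y_1(x)|\}\le P\delta\qquad(x\in A_\vp).
\end{equation}

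We claim that $|A_\vp|\ll\eta\delta/h$. If $|p_0|\delta\ge ch$, this follows
from $|p_1-p_0x|\le\eta$. Otherwise $A_\vp$ lies in the set where
$|y_1|\ge ch/\eta$, which consists of at most two intervals. On each of them
$y_2'=-2y_1$ has constant sign and modulus at least $2ch/\eta$, and the claim
follows from $|y_2|\le\delta$.

By Theorem~\ref{th2}, there are $O(M^2\log Q)$ generic points with
$\|\vp\|\ll Q$ and $M\le h<2M$. Summing over dyadic $M$, with $M\ll P\delta$
by~\eqref{eq:h}, we obtain
$$
\sum_\vp|A_\vp|\ll\sum_M M\eta\delta\log Q\ll P\eta\delta^2\log Q
=Q^{-\eps}\log Q,
$$
as required.
\end{proof}

\begin{proposition}\label{prop:mink}
For $\frac13<\lambda<\frac35$ we have
$\dim S^*(\lambda)\ge\frac{2-2\lambda}{1+\lambda}$.
\end{proposition}

\begin{proof}
Consider the pairs $(Q,\vp)$ such that $p_0>P$ and~\eqref{eq:mink} holds for
some $x\in[0,1]$. There are finitely many for each dyadic $Q$. To each pair
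attach the closed intervals $E\subset B$ with centre $p_1/p_0$ and radii
$\delta/Q$ and $\eta/P$. Then $B$ contains every such $x$, and
$$
|E|^s\asymp|B|,\qquad s=\frac{2-2\lambda-\eps}{1+\lambda}\in(0,1).
$$
By Lemma~\ref{lem:except} and the Borel--Cantelli lemma, almost every point of
$[0,1]$ lies outside $Z_Q$ for all large dyadic $Q$. Since we may replace $\vp$
by $-\vp$, such a point lies in infinitely many of the intervals $B$. By
Lemma~\ref{lem:mtp}, the limsup of the intervals $E$ has dimension at
least~$s$.

It remains to show that this limsup lies in $S^*(\lambda)$. Let $\xi\in E$, and
let $x\in[0,1]$ satisfy~\eqref{eq:mink} for the same pair. Then
$|y_1(\xi)|\le\delta\le\eta$, so the affine function $y_1$ satisfies
$|y_1|\le\eta$ on the segment from $x$ to $\xi$. This segment has length at
most $2\eta/P\le2$. Integrating $y_2'=-2y_1$ and $y_3'=-3y_2$, we find that on
the whole segment
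$$
|y_2|\le\delta+4\eta^2/P\le5\delta,\qquad|y_3|\le31\delta.
$$
By~\eqref{eq:compare}, $e_\vp(\xi)\ll\delta\le p_0^{-\lambda}$. As
$p_0>P\to\infty$, the inclusion follows. Finally, let $\eps\to0$.
\end{proof}

Propositions~\ref{prop:special} and~\ref{prop:mink} give the required lower
bound for $\dim S^*(\lambda)$ for every $\lambda>1/3$, since the first term of
the maximum is not positive when $\lambda\ge1$. Together with
Section~\ref{sec:upper}, this proves Theorem~\ref{th1}.

\end{document}
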